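\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}{\overline c}
\newcommand{\cl}{\underline c}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Typ}{\mathrm{Typ}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sier}{Sierpi\'nski}

\title{A shape theorem and Gaussian fluctuations\\ for the spread of an infection on the \Sier{} gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infection spreads by contact through a Poisson cloud of random walks on the \Sier{} gasket graph in dimension $d\ge2$. Healthy and infected particles jump at different rates, so the process is neither monotone nor subadditive. For all positive rates and densities we prove a shape theorem: the infection has a deterministic speed, and its limit shape is a ball in the graph metric. We also prove a non-degenerate central limit theorem for the infection times along a side of the gasket. Finally, we show that the infection grows linearly on every graph with sub-Gaussian heat kernel bounds, in particular on all generalised \Sier{} carpets.
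\end{abstract}

\tableofcontents

\section{Introduction}

Scatter healthy particles over an infinite graph $G$ according to a Poisson point process of density $\mu$, and add one infected particle at a vertex $o$. Healthy particles perform independent continuous time simple random walks with jump rate $D_S$. A healthy particle becomes infected as soon as it shares a vertex with an infected one. It then stays infected and jumps at rate $D_I$. A vertex is \emph{visited} once an infected particle has been there. We write $\tau(x)$ for the time at which $x$ is first visited, and $V_t:=\{x:\tau(x)\le t\}$.

On $\Z^d$ this is the model of Kesten and Sidoravicius. In \cite{KS05} they proved that $V_t$ grows at most linearly for all rates, and at least linearly if $D_S=D_I$. For equal rates they went on to prove a shape theorem \cite{KS08}. That proof relies on monotonicity, which fails for unequal rates: an extra particle can bring one infection forward and thereby delay another. Linear growth for unequal rates was established by Dauvergne and Sly \cite{DS23}. To our knowledge, the shape theorem for unequal positive rates remains open on $\Z^d$ for $d\ge2$. On $\Z$, B\'erard and Ram\'irez \cite{BR16} obtained a central limit theorem for the front when the rates are equal, and for $D_I\ge D_S$ in a variant where visited sites remain infectious. They extended a renewal method developed in \cite{CQR09} for $D_S=0$.

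Drewitz, Gallo and Gracar \cite{DGG}, building on \cite{GS19}, moved the problem to \Sier{} gaskets and carpets, where random walks are sub-diffusive. For equal rates they showed that the infection survives a small rate of recovery. They conjectured that it has positive speed on these graphs and asked for a shape theorem. They also asked whether the fractal geometry changes the behaviour known from the lattice.

We address these questions for the infection without recovery, with arbitrary rates. Let $\mathbb G^d$, $d\ge2$, be the \Sier{} gasket graph with unit conductances, let $o$ be its corner, and let $B_r(x)$ denote closed balls in the graph metric. Our first main result is the following.

\begin{thm}\label{thm-shape}
Let $G=\mathbb G^d$ and $\mu,D_S,D_I>0$. There is a constant $v\in(0,\infty)$ such that almost surely, for every $\eps>0$ and all large $t$,
\[
B_{(1-\eps)vt}(o)\subseteq V_t\subseteq B_{(1+\eps)vt}(o),
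\]
and the smaller ball contains no healthy particle at time $t$.
\end{thm}

Balls are also the limit shape of internal DLA on the gasket \cite{CHST}, for different reasons. The second result identifies the fluctuations. Let $e_1$ be a neighbour of $o$, so that the vertices $me_1$, $m\ge0$, form a side of the gasket.

\begin{thm}\label{thm-clt}
In the setting of Theorem \ref{thm-shape} there is a constant $\sigma_*\in(0,\infty)$ such that
\[
\frac{\tau(me_1)-m/v}{\sqrt m}\longrightarrow \mathcal N(0,\sigma_*^2)\qquad\text{as }m\to\infty,
\]
in distribution and with convergence of the first two moments.
\end{thm}

On $\Z^2$ one expects non-Gaussian fluctuations of order $m^{1/3}$. The gasket behaves like a line in this respect, although its volume dimension $\log_2(d+1)$ can be arbitrarily large. Both theorems appear to be new even for $D_S=D_I$.

The last result needs no fractal structure. It covers the sub-Gaussian graphs of Section \ref{sec-rw}, which include the gaskets, all generalised \Sier{} carpets and $\Z^d$. On $\Z^d$ it follows from \cite{KS05,DS23}, where the lower bound has a different proof.

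\begin{thm}\label{thm-linear}
Let $G$ be sub-Gaussian and $\mu,D_S,D_I>0$. There are constants $c,C\in(0,\infty)$ such that almost surely $B_{ct}(o)\subseteq V_t\subseteq B_{Ct}(o)$ for all large $t$.
\end{thm}

Since we do not allow recovery, these theorems complement the survival theorem of \cite{DGG} and do not contain it.

The paper is organised as follows. Section \ref{sec-setting} defines the graphs and the particle system and outlines the proofs. Section \ref{sec-linear} proves Theorem \ref{thm-linear} together with local regularity estimates. Section \ref{sec-corner} shows that the infection can forget its past when it passes through a cut vertex of the gasket. Theorems \ref{thm-shape} and \ref{thm-clt} are proved in Sections \ref{sec-shape} and \ref{sec-clt}, and Section \ref{sec-further} lists open problems.

Positive constants $c,C$ may change from line to line and may depend on $G,\mu,D_S,D_I$. Constants with an index are fixed. A quantity is \emph{negligible} if it is smaller than every power of $2^{-n}$ as the level $n$ under consideration tends to infinity, uniformly in all other choices. Levels are always assumed to be large.

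\section{Settings and definitions}\label{sec-setting}

\subsection{The \Sier{} gasket graph}

Let $e_0=o=0,e_1,\dots,e_d$ be the vertices of a regular simplex, and let $\triangle_0$ be the complete graph on them. Put $\triangle_{n+1}:=\bigcup_{i=0}^d(2^ne_i+\triangle_n)$ and $\mathbb G^d:=\bigcup_n\triangle_n$. The translates of $\triangle_n$ that occur in this construction are the \emph{tiles of level $n$}. We write $\partial T$ for the set of $d+1$ corners of a tile $T$. Corners of tiles of level $n$ are called \emph{corners of level $n$}.

Tiles of the same level meet only in corners, and each corner other than $o$ belongs to exactly two of them. Every permutation of $\partial T$ extends to an automorphism of $T$. A tile of level $n$ is geodesically convex and has diameter $2^n$. If barycentric coordinates in $T$ are normalised to sum to $2^n$, then by induction the distance from $z\in\partial T$ to $x\in T$ is $2^n$ minus the $z$-coordinate of $x$. Hence $T\cap B_{2^m}(z)$ is a tile of level $m$ for $m\le n$, and the side joining two corners is the only geodesic between them. Applied to the graph of corners of level $m$, this gives:
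\begin{equation}\label{eq-detour}
\parbox{0.85\textwidth}{A path in $T$ between two of its corners, of length less than $2^n+2^m$, passes in order through all corners of level $m$ on the side joining them.}
\end{equation}

\subsection{Random walks on sub-Gaussian graphs}\label{sec-rw}

Let $G$ be an infinite connected graph of bounded degree, with conductances $\lambda_{x,y}$ bounded above and away from zero, and let $\lambda_x:=\sum_y\lambda_{x,y}$. The walk $X$ jumps from $x$ to $y$ at rate $\lambda_{x,y}/\lambda_x$. We call $G$ \emph{sub-Gaussian} if there are $d_v\ge1$ and $d_w\ge2$ such that $|B_r(x)|\asymp r^{d_v}$ for $r\ge1$ and, with $\kappa:=d_v/d_w$,
\begin{align}
P_x(X_t=y)&\le C(1\vee t)^{-\kappa},\label{eq-up}\\
P_x(X_t=y)&\ge ct^{-\kappa}\exp\big\{-C(d(x,y)^{d_w}/t)^{1/(d_w-1)}\big\}\quad\text{if }t\ge1\vee d(x,y),\label{eq-low}\\
P_x\big(\max_{s\le t}d(x,X_s)\ge r\big)&\le C\exp\big\{-c\min\big(r,(r^{d_w}/t)^{1/(d_w-1)}\big)\big\}.\label{eq-exit}
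\end{align}
These are standard consequences of two-sided sub-Gaussian heat kernel bounds \cite{Bar17}. They hold on generalised \Sier{} carpets \cite{BB99}, and on $\mathbb G^d$ with $d_v=\log_2(d+1)$ and $d_w=\log_2(d+3)$ \cite{Jon96,HK04}. On the gasket we will use that $\kappa<1$ and $d_w>2.3$.

Let $g(s):=\int_0^s(1\vee t)^{-\kappa}dt$. For a deterministic path $\pi$ and a time interval $J$, the strong Markov property at the first meeting and \eqref{eq-up} give
\begin{equation}\label{eq-hit}
P_x(X_t=\pi_t\text{ for some }t\in J)\ge\frac{c}{g(|J|)}\int_JP_x(X_t=\pi_t)\,dt.
\end{equation}
We apply these bounds to walks of any fixed rate.

\subsection{Poisson particle system}

Initially there are Poisson$(\mu\lambda_x)$ healthy particles at $x$. Give each of them a trajectory of rate $D_S$, which it follows until it is infected. These trajectories form a Poisson process of intensity $\mu\nu$, where $\nu$ is the sum over $x$ of $\lambda_x$ times the law of the walk from $x$. A particle is \emph{born} at the time and place of its infection.

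The \emph{history} $\F_t$ records the births up to time $t$ and the movements of the particles between their birth and time $t$. Let $\xi_t(x)$ be the number of infected particles at $x$, and let $\I:=\{(x,t):\xi_t(x)>0\}$. Let $\rho_t(x)$ be the probability, given $\I$, that an independent walk of rate $D_S$, run backwards in time from $(x,t)$, avoids $\I$. For a set $A$ of vertices, let $N_A(t)$ be the number of Poisson particles born in $A$ by time $t$, and let
\[
\Lambda_A(t):=\mu\,\nu\{\text{trajectories whose first meeting with $\I$ is in $A$, by time }t\}.
\]
The Poisson description in the next lemma is the one used in \cite{Sly,DS23}. Part (iii) is a form of the linear upper bound of \cite{KS05}.

\begin{lemma}\label{lem-poisson}
\begin{enumerate}
\item[(i)] At a finite stopping time $\sigma$, given $\F_\sigma$, the healthy particles form a Poisson process of intensity $\mu\lambda_x\rho_\sigma(x)$. Thus the future depends only on the \emph{state} $(\xi_\sigma,\rho_\sigma)$.
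\item[(ii)] Except with probability $2e^{-L/8}$, at all times $\Lambda_A\ge L$ implies $N_A\ge L/2$, and $\Lambda_A\le L$ implies $N_A\le3L$. The same holds conditionally on $\F_\sigma$ if $A$ is unvisited at time $\sigma$.
\item[(iii)] There is $C_0\ge1$ such that $e^{-C_0t}\sum_x\xi_t(x)e^{-\varphi(x)}$ is a supermartingale for every $1$-Lipschitz function $\varphi$ and every initial state.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct the process one change of $\xi$ at a time. Up to time $t$ this examines the Poisson process only on the trajectories that meet $\I$ by time $t$. These form a stopping set, so the restriction to the other trajectories remains Poisson (see \cite{Zuy99}). Reversibility then gives (i).

In particular, when an infected particle jumps, the number of births in $A$ is Poisson with mean equal to the jump of $\Lambda_A$. Between such jumps, births in $A$ occur at rate $\Lambda_A'$. Hence $\exp\{aN_A-(e^a-1)\Lambda_A\}$ is a supermartingale for every real $a$, and $a=\pm1$ gives (ii).

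Since $\rho\le1$, each infected particle jumps at a bounded rate and causes births within distance one at a bounded mean rate. This gives (iii), and with $\varphi=0$ it rules out explosion.
\end{proof}

We use two constructions of the movements.
\begin{enumerate}
\item[(C1)] Fix a set $A$, and let the $i$-th particle born in $A$ use the $i$-th of a sequence of independent families of walks. Suppose that a particle born at an admissible time and place completes some task with probability at least $p$. Then the probability that the first $N$ births in $A$ are admissible and all $N$ particles fail is at most $(1-p)^N$.
\item[(C2)] Give each particle a discrete random walk path and a Poisson clock of rate $D:=D_S\vee D_I$, thinned according to its current type. Its position at time $t$ then lies in the range up to time $t$ of its own walk of rate $D$. So \eqref{eq-exit} bounds its displacement, whenever it is infected.
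\end{enumerate}

\paragraph{Strategy of the proofs.}
The obstacle to linear growth is that a slow infection depletes its surroundings. However, particles that are missing from a region have been infected nearby. A polynomial number of infected particles beats the diffusive time scale by a logarithmic factor, and this suffices for an induction from large scales to small ones.

For the shape theorem, subadditivity is recovered by taking the worst case over histories. This defines the longest and the shortest crossing times per unit length, $\cu$ and $\cl$. A nearly fastest crossing of a tile must follow a side, and must be nearly fastest in each smaller tile on that side. But on entering a tile through a corner, the infection forgets its past with a probability that is bounded below. So every history, including the slowest, has a chance of making a fastest start, and this forces $\cu=\cl$.

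Once the speed is known, detours around holes are too slow to matter. The past is then forgotten for good along a side, and the infection time becomes a sum of independent pieces.

\section{Linear speed of the infection}\label{sec-linear}

\subsection{Approaching a vertex}

Let $\sigma_y(r)$ be the first time at which $B_r(y)$ is visited, and let $\theta(R):=R^{d_w}/\sqrt{\log R}$. Let $E_y(r,R)$ be the event that $\sigma_y(r)<\infty$ and
\[
\sigma_y(r)-\sigma_y(r+2^iR)\le\theta(2^{i+1}R)\qquad\text{for all }i\ge1.
\]

\begin{lemma}\label{lem-step}
There are $\alpha\in(0,1]$ and a power of two $R_0$ with the following property. Let $R\ge R_0$ and $r\ge2R$ be integers; if $\kappa<1$, then $r\ge R$ suffices. Except with probability $e^{-R^c}$, the event $E_y(r,R)$ implies that
\begin{enumerate}
\item[(a)] at least $R^\alpha$ particles are born in $A:=B_{r+4R}(y)$ by time $\sigma_y(r)+\theta(R)/2$;
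\item[(b)] $\sigma_y(r-R)\le\sigma_y(r)+\theta(R)$.
\end{enumerate}
The same holds conditionally on $\F_\sigma$ if $A$ is unvisited at time $\sigma$.
\end{lemma}

\begin{proof}
Let $X$ be the particle that visits $B_r(y)$ at time $t_0:=\sigma_y(r)$, and let $u:=R^{d_w-1}$. By \eqref{eq-exit} we may assume that $X$ moves by at most $R$ during $[t_0,t_0+u]$. Fix such an outcome in $E_y(r,R)$. For a trajectory $S$, let $Z(S)$ be the measure of the set of $s\in[t_0,t_0+u]$ such that $S_s=X_s$ and $S$ has not met $\I$ outside $A$ before time $s$.

Let $i\ge2$. A point of $\I$ whose distance from $y$ lies in $(r+2^iR,r+2^{i+1}R]$ has time coordinate at least $t_0-\theta(2^{i+2}R)$. To meet it, the walk run backwards from $(X_s,s)$ must travel a distance $2^{i-1}R$ in time $2\theta(2^{i+2}R)$. By \eqref{eq-exit}, this happens for some $i$ with probability at most
\[
\sum_{i\ge2}C\exp\big\{-c(\log 2^iR)^{1/(2d_w-2)}\big\}\le\tfrac12 .
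\]
Hence $\int Z\,d\nu\ge cu$, while $\int Z^2d\nu\le Cu\,g(u)$ by \eqref{eq-up}. By the Cauchy--Schwarz inequality,
\[
\Lambda_A(t_0+u)\ge\mu\nu(Z>0)\ge cu/g(u)\ge2R^\alpha
\]
for a suitable $\alpha$. Now (a) follows from Lemma \ref{lem-poisson}(ii).

A particle born in $A$ visits $B_{r-R}(y)$ within time $\theta(R)/2$ with probability at least $R^{-o(1)}$. If $r\ge2R$, this follows by summing \eqref{eq-low} over a ball of radius $R$ inside $B_{r-R}(y)$ whose centre is within distance $6R$ of the particle. If $\kappa<1$, it follows from \eqref{eq-low} and \eqref{eq-hit}, with a constant path $\pi$ at a nearest vertex of $B_{r-R}(y)$. So (b) follows from (a) and (C1).
\end{proof}

\subsection{Proof of Theorem \ref{thm-linear}}

By Lemma \ref{lem-poisson}(iii) with $\varphi=d(y,\cdot)$, we have $\P(\tau(y)\le t)\le Ce^{C_0t-d(o,y)}$. This gives the outer inclusion. For the inner one it suffices to show that
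\begin{equation}\label{eq-tail}
\P(\tau(y)>Cn)\le Ce^{-n^c}\qquad\text{whenever }d(o,y)\le n.
\end{equation}
Let $\ell$ be a power of two of order $n^\eps$, where $\eps>0$ is small.

Fix a vertex $z$ with $d(o,z)\le2n$. Consider the intervals $[r-R,r]$, where $R\ge R_0$ is a power of two and $r\ge2R$ is a multiple of $R$. Call such an interval \emph{slow} if $\sigma_z(r-R)>\sigma_z(r)+\theta(R)$. Call it a \emph{stall} if it is slow and $E_z(r,R)$ holds. Only intervals with $r-R<2n$ can be slow.

Suppose that $\sigma_z(r)<\infty$ and $E_z(r,R)$ fails at the index $i$. If $r\ge2^iR$, cover $[r,r+2^iR]$ by two intervals of length $2^iR$. Otherwise cover it by intervals $[R',2R']$ with $2R\le R'\le2^iR$. In both cases the values of $\theta$ add up to at most $\theta(2^{i+1}R)$, so one of the covering intervals is slow. Iterating, we find that every slow interval of length $R$ lies within distance $CR'$ of a stall of some length $R'\ge R$.

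Whether $[r-R,r]$ is a stall is decided by time $\sigma_z(r-R)$. By Lemma \ref{lem-step}, the number of stalls of length $R$ with $r/R$ in a fixed residue class modulo $7$ is therefore dominated by a binomial variable with parameters $2n$ and $e^{-R^c}$. So, except with probability $Ce^{-n^c}$, there is no stall of length at least $\ell$, and there are at most $Cne^{-R^c}+C\sqrt n$ stalls of each smaller length $R$.

On this event no interval of length at least $\ell$ is slow. Cover $[2\ell,2n]$ by intervals of length $R_0$ that are not slow and by the dyadic parents of maximal slow intervals. A stall of length $R'$ has at most $CR'/R$ intervals of length $R\le R'$ within distance $CR'$. Hence
\[
\sigma_z(2\ell)\le Cn+C\sum_{\text{stalls}}(\text{length})^{d_w}\le Cn .
\]
Moreover $E_z(2\ell,\ell)$ holds. By Lemma \ref{lem-step}(a), a particle is born in $B_{6\ell}(z)$ by time $Cn$, again except with probability $Ce^{-n^c}$.

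Apply this to all $z$ within distance $n^{1/d_w}$ of $y$. Then at least $cn^\kappa\ell^{-d_v}$ particles are born within distance $2n^{1/d_w}$ of $y$ by time $Cn$. By \eqref{eq-low} and \eqref{eq-hit}, each of them visits $y$ within time $n$ with probability at least $cn^{1-\kappa}/g(n)$. For small $\eps$ the product of these two quantities is a positive power of $n$, so (C1) gives \eqref{eq-tail}.\qed

\subsection{Local regularity on the gasket}

From now on $G=\mathbb G^d$. Put $q:=d_v+d_w+1$ and $\beta:=1/(20d_w)$. For a power of two $R\ge R_0$, say that \emph{scale $R$ fails at $y$} if one of the following occurs:
\begin{enumerate}
\item[(F1)] $E_y(R,R)$ holds, but (a) or (b) of Lemma \ref{lem-step} does not, with $r=R$;
\item[(F2)] more than $R^q$ particles are born in $B_R(y)$ by time $\sigma_y(R)+R^{d_w}$;
\item[(F3)] one of the first $R^q$ particles born in $B_R(y)$ moves by more than $R/4$ within time $R^2$ of its birth.
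\end{enumerate}
Each has probability at most $Ce^{-R^c}$, also conditionally on a history in which $B_{5R}(y)$ is unvisited. For (F2) use Lemma \ref{lem-poisson}(ii): the trajectories that enter $B_R(y)$ during a time interval of length $R^{d_w}$ have measure at most $CR^{d_v+d_w}$. For (F3) use \eqref{eq-exit} and $d_w>2$.

Let $\RR(y)$ be the smallest power of two $R\ge R_0$ such that no scale $R'\ge R$ fails at $y$. Then
\begin{equation}\label{eq-radius}
\P(\RR(y)>\ell)\le Ce^{-\ell^c},\qquad \P(\ell<\RR(y)\le L\mid\F_\sigma)\le Ce^{-\ell^c},
\end{equation}
where the second bound holds if $B_{5L}(y)$ is unvisited at time $\sigma$.

The event $E_y(R,R)$ holds trivially for $R\ge d(o,y)$. It also holds if $\tau(y)-\sigma_y(R')\le\theta(R')$ for all powers of two $R'>R$. By downward induction, $E_y(R,R)$, (a) and (b) hold at all scales $R\ge\RR(y)$. In particular
\begin{equation}\label{eq-lip}
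|\tau(x)-\tau(y)|\le(\RR(x)\vee\RR(y))^{d_w}\qquad\text{for neighbours }x,y.
\end{equation}

The next lemma says that healthy particles do not survive behind the front.

\begin{lemma}\label{lem-thin}
For all $x$, $t$ and $\ell\ge1$ we have $\E[\rho_t(x);\,\tau(x)\le t-\ell]\le Ce^{-\ell^c}$. Consequently, for each $\eps>0$, the probability that a healthy particle is at or jumps to some $x\in\triangle_n$ at a time in $[\tau(x)+2^{\eps n},4^n]$ is negligible.
\end{lemma}

\begin{proof}
Let $w:=d_w+\alpha/2$. It suffices to bound by $Ce^{-R^c}$, for each power of two $R$, the probability that $R^w\le t-\tau(x)\le(2R)^w$ and that an independent backward walk $S$ from $(x,t)$ avoids $\I$.

By \eqref{eq-radius} we may assume that $\RR(z)\le R^\beta$ for all $z\in B_{R^2}(x)$. For these $z$ we have $|\tau(z)-\tau(x)|\le R^{d_w}$ by \eqref{eq-lip}. By (a) at scale $R$ and (b) at scale $8R$, the first $R^\alpha$ births in $B_{5R}(z)$ take place within time $CR^{d_w}$ of $\tau(x)$.

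The interval $[t-R^w/2,t]$ contains $\lfloor R^{\alpha/2}/2\rfloor$ disjoint intervals of length $R^{d_w}$. By \eqref{eq-exit} and the Markov property, except with probability $Ce^{-R^c}$ there are such an interval $J$ and a vertex $z\in B_{R^2}(x)$ such that $S$ stays in $B_{CR}(z)$ during $J$. Condition on $S$. A particle born in $B_{5R}(z)$ at a time between $R^{d_w}$ and $CR^w$ before $J$ meets $S$ during $J$ with probability at least
\[
cR^{d_w}R^{-w\kappa}/g(R^{d_w})\ge cR^{-\alpha/2},
\]
by \eqref{eq-low} and \eqref{eq-hit}. The first claim now follows from (C1).

For the second, use Lemma \ref{lem-poisson}(i) and \eqref{eq-lip} to bound the expected number of healthy particles that are at $x$ at an integer time, or jump to $x$, during the relevant period.
\end{proof}

\section{Coupling at a corner}\label{sec-corner}

\subsection{Good states}

Let $T$ be a tile of level $n$ and let $s(T):=\min_{x\in T}\tau(x)$. The minimum is attained at a single corner, at which we say that $T$ is \emph{entered}.

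\begin{deff}
Let $a\in\partial T$ and $U:=T\cap B_{2^{n-2}}(a)$. A state $(\xi,\rho)$ is \emph{$K$-good for $(T,a)$} if $a$ is the only vertex of $T$ with $\xi>0$, and
\[
\xi(B_r(a))\le K(1+r)^q\quad\text{for all }r\ge0,\qquad\sum_{x\in U}(1-\rho(x))\le K.
\]
\end{deff}

Define the events
\begin{align*}
\Rad_L(a)&:=\{\RR(x)\le L\vee d(x,a)^\beta\text{ for all }x\},\\
\Reg(T)&:=\{\RR(x)\le2^{\beta n/2}\vee d(x,T)^\beta\text{ for all }x\}.
\end{align*}
By \eqref{eq-radius}, $\Reg(T)$ fails with probability at most $\exp(-2^{cn})$. It implies $\Rad_{2^{\beta n/2}}(a)$ for every $a\in T$.

\begin{lemma}\label{lem-good}
\begin{enumerate}
\item[(i)] If $a\in T$ and $B_{2^{0.6n}}(a)$ is unvisited at the stopping time $\sigma$, then $\P(\Reg(T)\setminus\Rad_L(a)\mid\F_\sigma)\le Ce^{-L^c}$.
\item[(ii)] Suppose that $\Rad_L(a)$ holds, that $r\ge CL^{4d_w}$ and that $d(x,a)\le r^{3/2}$. Then the backward walk from $(x,\tau(a))$ meets $\I$ at distance at least $r$ from $x$ with probability at most $Ce^{-r^c}$.
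\item[(iii)] If $\Rad_L(a)$ holds and $T$ is entered at $a$, then the state at time $\tau(a)$ is $CL^C$-good for $(T,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $d(x,a)\ge2^{n/2}$ the required bound on $\RR(x)$ follows from $\Reg(T)$. For the other $x$ we have $\RR(x)\le2^{\beta n/2}$ on $\Reg(T)$, and we sum the conditional bound in \eqref{eq-radius}.

(ii) By \eqref{eq-lip}, every vertex $z$ satisfies
\begin{equation}\label{eq-approach}
\tau(a)-\tau(z)\le d(z,a)\max\{L^{d_w},d(z,a)^{1/20}\}.
\end{equation}
So a point of $\I$ at distance $r'\ge r$ from $x$ has time coordinate at least $\tau(a)-r'^2$. Now sum \eqref{eq-exit} over dyadic ranges of $r'$.

(iii) Let $R\ge L^{d_w}$ be a power of two. Since (F2) does not occur at $a$, at most $R^q$ particles are born in $B_R(a)$ by time $\tau(a)$. By \eqref{eq-approach} they are born at most $R^2$ before $\tau(a)$. Since (F3) does not occur, they have moved by at most $R/4$. Hence $\xi_{\tau(a)}(B_r(a))\le(2L^{d_w}+4r)^q$.

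For $x\in U$, no vertex closer to $x$ than $d(x,a)$ is visited by time $\tau(a)$. So (ii) with $r=d(x,a)$ bounds the sum over $U$.
\end{proof}

Let $c_1:=1/(32C_0)$. Lemma \ref{lem-poisson}(iii) gives the following for any state that is $2^{Cn}$-good for $(T,a)$.
\begin{equation}\label{eq-cone}
\parbox{0.85\textwidth}{Except with probability $e^{-c2^n}$, no vertex of $T$ at distance at least $2^{n-3}$ from $\partial T$ is visited within time $2c_12^n$.}
\end{equation}

\subsection{The coupling}

The idea of keeping the particles from the past behind the front comes from the renewal structures of \cite{CQR09,BR16}.

\begin{prop}\label{prop-couple}
For each $K$ there is $c_0>0$ such that the following holds for large $n$. Let $(\xi,\rho)$ and $(\xi',\rho')$ be $K$-good for $(T,a)$ and $(T',a')$, where the tiles have level $n$ and $a,a'\ne o$. Identify $T'$ with $T$ by any isomorphism taking $a'$ to $a$, and let $h\in\{0,1\}$. Then the processes started from these states can be coupled so that, with probability at least $c_0$,
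\[
\xi_t(x)=\xi'_{t+h}(x)\quad\text{for all }t\le c_12^n\text{ and all }x\in T\text{ with }2^{2n/3}\le d(a,x)\le2^{n-1}.
\]
Here $\xi_t=\xi'_t=0$ for $t<0$.
\end{prop}

\begin{proof}
Identify $T$ with $\triangle_n$ and $a$ with $o$. Put $u:=c_12^n+1$ and $U_0:=T\cap B_{2^{n-3}}(a)$. A \emph{reference process} is a copy of the original infection on $\mathbb G^d$, built as in (C2), in which each particle also carries an independent uniform label in $[0,1]$.

\emph{Step 1: events for the reference process.} Let $G_1$ be the event that the initial particle does not jump during $[0,1]$, and that every other particle starting at a vertex $x\in U$ has label at most $\rho(x)$. Let $G_2$ be the event that
\begin{itemize}
\item at most $M$ jumps out of $o$ take place before time $t_1$;
\item for all $t\ge t_1$, the ball $B_{2\sqrt t}(o)$ contains no healthy particle, and $B_{\sqrt t}(o)$ contains every particle that has been at $o$.
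\end{itemize}
By \eqref{eq-lip}, Lemma \ref{lem-thin} and \eqref{eq-exit} with $d_w>2$, we can make $\P(G_2)$ as close to $1$ as we like by choosing first $t_1$ and then $M$ large.

\emph{Step 2: a good state imitates the reference process.} We construct the process from $(\xi,\rho)$ as follows. Its healthy particles in $U$ are copies of the reference particles at $x\in U$ with label at most $\rho(x)$. One infected particle at $a$ is a copy of the initial particle. Call these particles \emph{common}. A copy uses the clock and the path of its original, except that a fair coin sends each excursion from $o$ either to $T$ or, by reflection, to the other tile of level $n$ at $a$. After it reaches distance $2^n$ from $a$, the path continues independently. All other particles are \emph{old} and receive independent paths and clocks. This process has the correct law.

Let $O$ be the event that no old particle is in $U_0\setminus\{a\}$ before time $1$, in $U_0$ during $[1,t_1]$, or in $U_0\setminus B_{\sqrt t}(a)$ at a time $t\in[t_1,u]$. For the old particles that start healthy we ask for more: their walks of rate $D$ must avoid $U_0$ until time $t_1$, and the sets $U_0\setminus B_{\sqrt t}(a)$ afterwards. These sets shrink, so this implies the former condition. Thus $O$ depends only on the randomness of the old particles.

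By \eqref{eq-exit}, an old particle starting at distance $\ell$ from $a$ violates $O$ with probability at most $Ce^{-\ell^c}$, where the constants may now depend on $t_1$. This probability is also at most $1-c$. Indeed, the particle may step into the other tile if it starts at $a$, and then not jump for a long time. The growth bound on $\xi$ and the Poisson law of the healthy particles give $\P(O)\ge c(K,t_1)>0$.

Suppose that $G_1$, $G_2$ and $O$ hold, and that all excursions begun before time $t_1$ are sent to $T$. Given a reference process in $G_1\cap G_2$, this has probability at least $2^{-M}\P(O)$. By \eqref{eq-cone} and \eqref{eq-exit}, at a negligible cost we may also assume that up to time $u$:
\begin{itemize}
\item neither process visits a vertex $x\in T$ with $2^{n-3}\le d(a,x)\le2^{n-1}$;
\item no reference particle from $U$ moves by $2^{n-3}$, and none from outside $U$ reaches $U_0$.
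\end{itemize}
We claim that up to time $u$ every common particle is infected at the same time as its original. We argue by induction over the successive infections. Common particles and their originals can only be infected in $U_0$. Before time $t_1$ no excursion is reflected. In that period an old particle can be in $U_0$ only at $a$ and only before time $1$, when the initial particle is there as well. After time $t_1$, healthy common particles stay outside $B_{2\sqrt t}(a)$. Old particles in $U_0$, and copies that have been reflected, are then inside $B_{\sqrt t}(a)$, so they infect no common particle. This proves the claim.

As $\sqrt u<2^{2n/3}$, the process and the reference process have the same infected particles on the set in the statement.

\emph{Step 3: two reference processes.} Start the reference process for $(\xi',\rho')$ at time $-h$. Let its healthy cloud evolve freely until time $0$. The result is again Poisson, and we use it, with the remaining paths and clocks, as the cloud of the reference process for $(\xi,\rho)$.

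Require that the initial particle of the earlier process does not jump during $[-h,1]$, that no other particle is at $o$ during $[-h,0]$, and that both label conditions hold. The last two requirements ask a set of labelled trajectories of measure at most $CK$ to be empty. So all of this has probability at least some $c_K>0$, and on this event we can let the two reference processes coincide from time $0$ on. Choose $t_1$ and $M$ with $\P(G_2^c)\le c_K/4$. Now apply Step 2 to each of the two, with independent coins and old particles.
\end{proof}

\section{Proof of Theorem \ref{thm-shape}}\label{sec-shape}

\subsection{Extremal crossing times}

For a tile $T$ of level $n$ let
\[
W(T):=\big\{\P(\Reg(T)^c\mid\F_{s(T)})\le2^{-n^2}\big\}.
\]
Its complement has negligible probability. In this section, probabilities that concern $T$ are conditional on $\F_{s(T)}$ and are evaluated on $W(T)$.

A corner of $T$ is \emph{reached from inside} if it is first visited by a jump along an edge of $T$. Let $Y(T)\in(0,\infty]$ be the time from $s(T)$ until some corner is reached from inside. Let $\cu_n$ be the smallest and $\cl_n$ the largest number such that, for all tiles $T$ of level $n$ and all $b\in\partial T$, almost surely on $W(T)$,
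\[
\E\big[(\tau(b)-s(T))\wedge2^{1.1n}\mid\F_{s(T)}\big]\le\cu_n2^n,\qquad
\P\big(Y(T)<\cl_n2^n\mid\F_{s(T)}\big)\le2^{-n^2/10}.
\]
On $W(T)$ the state at time $s(T)$ is $2^{Cn}$-good. Before a corner can be reached from inside, the midpoint of a side has to be visited. So $\cl_n\ge c_1$ by \eqref{eq-cone}.

In the next three lemmas, $0.6n\le k\le0.8n$. A tile of level $k$ in $T$ is \emph{interior} if it contains no corner of $T$.

\begin{lemma}\label{lem-inherit}
Except with probability $2^{-n^2/3}$, the event $\Reg(T)$ holds and $W(T')$ holds for all interior tiles $T'$ of level $k$.
\end{lemma}

\begin{proof}
If $d(x,T')\ge2^{n/2}$, the bound on $\RR(x)$ required by $\Reg(T')$ follows from $\Reg(T)$. Otherwise the ball of radius $5\cdot2^{\beta n/2}$ about $x$ is unvisited at time $s(T)$, and \eqref{eq-radius} applies. Hence $\Reg(T')$ fails with probability at most $2^{1-n^2}$. By Markov's inequality, $W(T')$ fails with probability at most $2^{1-n^2+k^2}\le2^{1-0.36n^2}$. Finally, sum over $T'$.
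\end{proof}

By \eqref{eq-lip}, on $\Reg(T)$ the infection times in a tile of level $k$ in $T$ differ by at most $2^{k+n/40}\le2^{1.1k}$.

\begin{lemma}\label{lem-upper}
Except with negligible probability, $\tau(y)-\tau(x)\le\cu_k\,d(x,y)+2^{0.99n+1}$ for all $x,y\in T$. Hence $\cu_n\le\cu_k+2^{-n/200}$.
\end{lemma}

\begin{proof}
It suffices to treat corners $y$ of level $k$, with error $\frac32\,2^{0.99n}$. Let $\sigma_m$ be the first time at which $T\cap B_{m2^k}(y)$ is visited. For $m\ge1$ this set is the union of the tiles of level $k$ in $T$ that have a corner within distance $(m-1)2^k$ of $y$. So at time $\sigma_m$ one of these tiles, say $T_m$, is entered, and $\sigma_{m-1}\le\tau(b_m)$ for one of its corners $b_m$. The variable
\[
X_m:=\big((\sigma_{m-1}-\sigma_m)\wedge2^{1.1k}\big)\mathbf 1_{W(T_m)}
\]
is $\F_{\sigma_{m-1}}$-measurable and satisfies $\E[X_m\mid\F_{\sigma_m}]\le\cu_k2^k$. By Azuma's inequality, except with probability $\exp(-2^{cn})$,
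\[
\sum_{m\le m_0}X_m\le\cu_k2^km_0+2^{0.99n}\qquad\text{for all }m_0\le2^{n-k}\text{ and all }y.
\]
On the event of Lemma \ref{lem-inherit} we have $X_m=\sigma_{m-1}-\sigma_m$ with at most $d+1$ exceptions, each of size at most $2^{1.1k}$. To conclude, take $m_0=\lceil d(x,y)/2^k\rceil$ and use $\tau(x)\ge\sigma_{m_0}$ and $\cu_k\le2^{0.1k}$.
\end{proof}

Every large $n$ can be reached from a given large $k$ by repeated steps of this kind. So $\cu_n$ converges to a finite limit $\cu$. Applying the lemma to $\triangle_n$ shows that $\limsup_n\cl_n\le\cu$.

For the lower bound we trace the infection backwards. Let $y\in T$ be a corner of level $k$. If $y$ is reached from inside a tile $T'\subset T$ of level $k$, its predecessor is the corner at which $T'$ was entered. Iterating gives a \emph{chain} $y_0,\dots,y_m=y$ with $y_0\in\partial T$. Its steps cross distinct tiles $T_1,\dots,T_m$, and
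\[
\tau(y_{i-1})=s(T_i),\qquad\tau(y_i)-\tau(y_{i-1})\ge Y(T_i).
\]
Put $\delta_0:=(8d)^{-2}$.

\begin{lemma}\label{lem-lower}
Except with negligible probability, all but at most $d+4$ steps of every chain take time at least $\cl_k2^k$. Suppose moreover that $c'\ge\cl_k$, and that $\P(Y(T')<c'2^k\mid\F_{s(T')})\le\delta_0$ on $W(T')$ for all tiles $T'$ of level $k$. Then
\[
\cl_n\ge\tfrac12(\cl_k+c')-(d+4)c'2^{k-n}.
\]
\end{lemma}

\begin{proof}
Along a chain, each crossing is complete when the next tile is entered. So for a given ordered list of tiles we can condition on the entrance times in turn, and the probability bounds multiply.

The probability that some chain contains four tiles $T'$ with $W(T')$ and $Y(T')<\cl_k2^k$ is thus at most $(d+1)^{4n}2^{-4k^2/10}\le2^{-n^2/8}$. Together with Lemma \ref{lem-inherit} this gives the first claim.

There are at most $(d+1)(2d)^m$ possible chains with $m$ steps. The probability that one of them occurs with at least $m/2$ tiles satisfying $W(T')$ and $Y(T')<c'2^k$ is at most
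\[
(d+1)(4d)^m\delta_0^{m/2}=(d+1)2^{-m}.
\]
The chain of a corner of $T$ that is reached from inside has $m\ge2^{n-k}$ steps. Hence, except with probability $2^{-n^2/10}$, every such chain takes time at least $2^k\big(\frac m2(\cl_k+c')-(d+4)c'\big)$.
\end{proof}

The hypothesis always holds with $c'=\cl_k$. As before, it follows that $\cl_n$ converges to a limit $\cl\in[c_1,\cu]$.

We summarise, taking $k=\lfloor0.7n\rfloor$. There is a sequence $\eps_n\to0$ such that, except with negligible probability, for all $x,y\in T$,
\begin{align}
\tau(y)&\le\tau(x)+\cu\,d(x,y)+\eps_n2^n,\label{eq-U}\\
\tau(y)&\ge\min_{z\in\partial T}\{\tau(z)+\cl\,d(z,y)\}-\eps_n2^n,\qquad Y(T)\ge(\cl-\eps_n)2^n,\label{eq-L}\\
\tau(y_j)-\tau(y_i)&\ge\cl\,(j-i)2^k-\eps_n2^n\qquad\text{for every chain and }i<j.\label{eq-chain}
\end{align}
For the last line, note that chains have at most $C2^{n-k}$ steps, by \eqref{eq-U} and Lemma \ref{lem-lower}.

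\subsection{Uniqueness of the speed}

Fix $L$ so that the bound in Lemma \ref{lem-good}(i) is at most $1/(8d)$. Let $K$ be the corresponding constant from Lemma \ref{lem-good}(iii), and let $c_0$ be given by Proposition \ref{prop-couple}. Fix $j_0\ge3$ with $(\cu+1)2^{-j_0}\le c_1$.

\begin{prop}\label{prop-unique}
We have $\cu=\cl$.
\end{prop}

\begin{proof}
Let $\gamma\in(0,1)$. Suppose that a tile of level $k$ is entered at $a\ne o$, and let $b$ be another of its corners. Let $b^*$ be the vertex at distance $2^{k-j_0}$ from $a$ on the side $ab$. We say that the infection makes a \emph{fast start} towards $b$ if
\[
\tau(b^*)-\tau(a)\le(\cl+\gamma)2^{k-j_0}.
\]

\emph{Step 1: for all large $k$, some $K$-good state makes a fast start, towards some corner, with probability greater than $1-c_0/2$.} Suppose that this fails for infinitely many $k$. Choose $j$ with
\[
d(d+1)(1-c_0/4)^{2^{j-2}}\le\delta_0/2,
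\]
and then choose $\gamma'>0$ small in terms of $j,j_0,\gamma$ and $\cl$. For such a $k$, let $T$ have level $n=k+j$. We show that
\begin{equation}\label{eq-gain}
\P\big(Y(T)<(\cl+\gamma')2^n\mid\F_{s(T)}\big)\le\delta_0\quad\text{on }W(T).
\end{equation}

Assume \eqref{eq-L} and \eqref{eq-chain}. Suppose that a corner $b$ is reached from inside before time $s(T)+(\cl+\gamma')2^n$, by a chain starting at $z\in\partial T$. By \eqref{eq-chain} the chain has length less than $2^n+2^{k-j_0}$. By \eqref{eq-detour} it passes in order through all corners of level $k-j_0$ on the side $zb$. Apply \eqref{eq-chain} to the remaining parts of the chain. For two such corners $x$ before $x'$ we obtain
\begin{equation}\label{eq-tight}
\tau(x')-\tau(x)\le\cl\,d(x,x')+2\gamma'2^n,\qquad\tau(x)\le s(T)+\cl\,d(z,x)+2\gamma'2^n.
\end{equation}

Let $a_i$ be the vertex of the side at distance $i2^k$ from $z$, and let $T_i$ be the tile of level $k$ with corners $a_i$ and $a_{i+1}$. Within distance $2^{n-1}$ of $z$, no corner of $T$ is closer than $z$. So \eqref{eq-L} and \eqref{eq-tight} show that at time $\tau(a_i)$ no vertex $y\in T$ with $(i+\frac12)2^k\le d(z,y)\le2^{n-1}$ has been visited. Hence, for every odd $i<2^{j-1}$, the following event $J_i$ occurs:
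\begin{itemize}
\item $B_{2^{0.6n}}(a_i)$ is unvisited at time $\tau(a_{i-1})$;
\item $T_i$ is entered at $a_i$;
\item the infection makes a fast start towards $a_{i+1}$, which is complete by time $\tau(a_{i+1})$.
\end{itemize}
At a negligible cost we add to $J_i$ the condition $\P(\Reg(T)^c\mid\F_{\tau(a_{i-1})})\le1/4$.

The event $J_i$ is decided by time $\tau(a_{i+1})$. Condition on a history at time $\tau(a_{i-1})$ that is compatible with $J_i$. By Lemma \ref{lem-good}, the probability that $T_i$ is entered at $a_i$ in a state that is not $K$-good is at most $1/2$. By assumption, a $K$-good state fails to make a fast start with probability at least $c_0/2$. So $J_i$ has conditional probability at most $1-c_0/4$. Multiplying over the $2^{j-2}$ values of $i$ and summing over $(z,b)$ gives \eqref{eq-gain}.

Now apply Lemma \ref{lem-lower} with $n$ in the role of $k$ and with $c'=\cl+\gamma'$. Letting $n\to\infty$ yields $\cl\ge\cl+\gamma'/2$, a contradiction.

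\emph{Step 2.} By Step 1 and Proposition \ref{prop-couple} with $h=0$, for large $k$ \emph{every} $K$-good state makes a fast start towards any given corner with probability at least $c_0/2$.

Suppose that $\cu>\cl+\gamma$. Let $T$ have level $n=k+1$, let $b\in\partial T$, and let $T_b\subset T$ be the tile of level $k$ at $b$. Assume \eqref{eq-U}. Then $T_b$ is entered by time $s(T)+\cu\,2^k+o(2^n)$. Its $d$ corners other than $b$ are at distance $2^k$ from $\partial T$. By Lemma \ref{lem-good}, with probability at least $3/4$ the tile $T_b$ is entered either at $b$ or in a $K$-good state. So with probability at least $c_0/4$ it is either entered at $b$, or there is a fast start towards $b$. In both cases \eqref{eq-U} gives
\[
\tau(b)-s(T)\le\cu\,2^n-(\cu-\cl-\gamma)2^{k-j_0}+o(2^n).
\]
Outside a negligible event we always have $\tau(b)-s(T)\le\cu\,2^n+o(2^n)$. Taking expectations,
\[
\cu_n\le\cu-c_02^{-j_0-3}(\cu-\cl-\gamma)+o(1),
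\]
which contradicts $\cu_n\to\cu$. As $\gamma$ was arbitrary, $\cu=\cl$.
\end{proof}

Write $c_*:=\cu=\cl$ and $v:=1/c_*$.

\begin{proof}[Proof of Theorem \ref{thm-shape}]
Apply \eqref{eq-U} and \eqref{eq-L} to $\triangle_n=B_{2^n}(o)$. The first of its corners other than $o$ to be visited is reached from inside. So all these corners have $\tau\ge(c_*-\eps_n)2^n$. Hence, except with negligible probability,
\[
|\tau(y)-c_*d(o,y)|\le2\eps_n2^n\qquad\text{for all }y\in\triangle_n.
\]
The Borel--Cantelli lemma gives the two inclusions, and Lemma \ref{lem-thin} gives the statement about healthy particles.
\end{proof}

\section{Proof of Theorem \ref{thm-clt}}\label{sec-clt}

\subsection{The front along a side}

Let $N$ be large and let $k:=\lfloor N/100\rfloor$. In this section, negligible refers to the level $N$. An \emph{axis tile} is a tile of the form $i2^me_1+\triangle_m$, and its \emph{apex} is $i2^me_1$.

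\begin{lemma}\label{lem-axis}
There is a sequence $\eps'_N\to0$ such that, except with negligible probability, every axis tile $T\subset\triangle_{N+1}$ of level $m\in[k,N]$, with apex $a$, satisfies
\begin{equation}\label{eq-axis}
|\tau(x)-\tau(a)-c_*d(a,x)|\le\eps'_N2^m\qquad\text{for all }x\in T.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq-U} and \eqref{eq-L} for all axis tiles in $\triangle_{N+2}$ of level at least $k$, with $\eps:=\sup_{m\ge k}\eps_m<c_*/10$. Let $T$ be an axis tile of level $m$, with apex $a$ and second axis corner $b$. Consider the properties
\begin{enumerate}
\item[(1)] $\tau(y)\ge\tau(a)+(c_*-4\eps)2^m$ for all $y\in\partial T\setminus\{a\}$;
\item[(2)] $b$ is reached from inside $T$.
\end{enumerate}
Suppose that $T$ satisfies (1). Let $a'$ be the midpoint of $ab$, and let $T^1\ni a$ and $T^2\ni b$ be the two axis tiles of level $m-1$ in $T$. By \eqref{eq-L} and (1), the midpoint $x$ of any side of $T$ has $\tau(x)\ge\tau(a)+c_*d(a,x)-\eps2^m$. By \eqref{eq-U}, $\tau(a')\le\tau(a)+c_*2^{m-1}+\eps2^m$.

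It follows that $T^1$ satisfies (1) and that $T^2$ is entered at $a'$. The latter means that $a'$ is reached from inside $T^1$, so $T^1$ satisfies (2). The corners of $T^2$ other than $a'$ and $b$ are midpoints at distance $2^m$ from $a$, so they obey the bound in (1) for $T^2$. If $T$ also satisfies (2), then so does $T^2$, and $\tau(b)\ge\tau(a')+Y(T^2)$. Then $T^2$ satisfies (1) as well.

Since $\triangle_{N+2}$ satisfies (1), induction gives (1) for all the tiles in the statement. Now \eqref{eq-axis}, with $\eps'_N=5\eps$, follows from \eqref{eq-U} and \eqref{eq-L}.
\end{proof}

We may assume that $\eps'_N\ge2^{-k/2}$. Put $a_i:=i2^ke_1$ and $T_i:=a_i+\triangle_k$. Let $\Typ$ be the event that
\begin{itemize}
\item the conclusion of Lemma \ref{lem-axis} holds;
\item $\Reg(T_i)$ holds for all $T_i\subset\triangle_{N+1}$;
\item there is no birth at any $x\in\triangle_{N+1}$ during $[\tau(x)+2^{k/2},4^N]$.
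\end{itemize}
By Lemma \ref{lem-thin}, $\P(\Typ^c)$ is negligible. Call the history at a stopping time $\sigma$ \emph{typical} if $\P(\Typ^c\mid\F_\sigma)\le\P(\Typ^c)^{1/2}$. By Doob's inequality, all histories are typical except with negligible probability. A typical history has every $\F_\sigma$-measurable property that is implied by $\Typ$.

\emph{Stage $i$} of the process is the time $\max_{l\le i}\tau(a_l)$, which equals $\tau(a_i)$ on $\Typ$. We only consider stages $i\le2^{N-k}$. We couple two processes stage by stage: given the joint past, each continues to its next stage with its own conditional law.

Let $r:=\eta2^k$, where the small constant $\eta\le1/5$ is chosen below. Two histories, at stages $i,i'\ge1$, \emph{match} if their infected configurations agree on $B_r(a_i)$ at all earlier times, after the space-time translation that takes $(a_{i'},\tau'(a_{i'}))$ to $(a_i,\tau(a_i))$.

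\begin{lemma}\label{lem-persist}
If two typical histories match, they can be continued so that, except with negligible probability, they take the same time to reach their next stages and match there.
\end{lemma}

\begin{proof}
Identify $\Omega:=T_{i-1}\cup T_i\cup T_{i+1}$ with its counterpart, and count time from $\tau(a_i)$. Call the corners of $T_i$ and $T_{i+1}$ other than $a_i$ and $a_{i+1}$ \emph{exits}. Let $\Gamma$ be the set of vertices of $B_{r/2}(a_i)\cup T_i\cup T_{i+1}$ at distance at least $r$ from all exits.

By \eqref{eq-axis}, the vertex $a_i$ is the only visited vertex of $T_i\cup T_{i+1}$. So for $x\in\Gamma$ the two histories agree on $B_{r/2}(x)$, and $|\rho(x)-\rho'(x)|$ is negligible by Lemma \ref{lem-good}(ii). We may therefore take the particles in $\Gamma$, healthy and infected, to be the same in both processes. Give them the same paths and clocks for as long as they stay in $\Omega$.

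At a negligible cost we assume that both processes satisfy $\Typ$. By Lemma \ref{lem-good}(iii) and \eqref{eq-exit} we also assume that at most $2^{Ck}$ particles start within distance $2^{k+2}$ of $a_i$, that none of them moves by more than $2^{k/2}$ before time $(c_*+1)2^k$, and that no other particle reaches $\Omega$ by then. We ignore these other particles.

Call a particle \emph{discrepant} if it starts outside $\Gamma$, or once it has been infected in just one of the two processes. A new discrepant particle can only be created by a birth at which a discrepant particle is present. Given the trajectories of the infected and the discrepant particles, the remaining healthy particles are Poisson with intensity at most $\mu\lambda_x$. So the proof of Lemma \ref{lem-poisson}(iii) applies to the discrepant particles, counted in both processes, with $\varphi=d(y,\cdot)\wedge R$. It gives a constant $C_1$, independent of $\eta$, such that:
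\begin{equation}\label{eq-butterfly}
\parbox{0.85\textwidth}{If $R\ge r/4$ and at a stopping time the ball $B_R(y)\subset\Omega$ contains no discrepant particle, then, except with negligible probability, none is at $y$ during the next $R/C_1$ units of time.}
\end{equation}
We now distinguish three periods. Let $s_1:=3\eps'_N2^k$ and $s_2:=c_*(2^k-3r)$.

During $[0,s_1]$, by \eqref{eq-butterfly}, discrepant particles stay within distance $r/4$ of the complement of $\Gamma$.

During $[s_1,s_2]$ there are no births in $T_{i-1}$, since this tile is fully visited by time $2\eps'_N2^k$. By \eqref{eq-axis} there are no births in $T_{i+1}$, or in $T_i$ within distance $2r$ of an exit, since these vertices are not yet visited. The other vertices of $\Omega$ are at distance at least $r/2$ from the complement of $\Gamma$, so the existing discrepant particles do not reach them. Hence no new discrepant particle is created in this period. At time $s_2$ all discrepant particles are therefore at distance more than $2^k-2r$ from $a_{i+1}$, and the balls $B_{2^{k-2}}(y)$ with $y\in B_r(a_{i+1})$ contain none.

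Both processes visit $a_{i+1}$ by time $s_2+4c_*r$. Choose $\eta$ so that $4c_*\eta\le1/(4C_1)$. By \eqref{eq-butterfly}, no discrepant particle enters $B_r(a_{i+1})$ before that time. So the infected configurations agree on this ball until $a_{i+1}$ is visited.
\end{proof}

A match can be created as follows. Let $i$ be a positive multiple of $2^{j_0}$. Call a history at stage $i$ \emph{ready} if it is typical and its state is $K$-good for the axis tile of level $k+j_0$ with apex $a_i$. By \eqref{eq-axis} and Lemma \ref{lem-good}, a typical history at stage $i-1$ becomes ready at stage $i$ with probability at least $3/4$, up to a negligible probability of becoming atypical.

By \eqref{eq-axis} and the choice of $j_0$, the next stage is reached within time $c_12^{k+j_0}$. The ball $B_r(a_{i+1})$ lies in the set on which Proposition \ref{prop-couple}, at level $k+j_0$, gives agreement. Hence:
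\begin{equation}\label{eq-attempt}
\parbox{0.85\textwidth}{For $h\in\{0,1\}$, two ready histories can be continued so that, with probability at least $c_0/2$, they match at their next stages and the second takes exactly $h$ units of time longer to get there.}
\end{equation}

\subsection{The central limit theorem}

Write $\tau_n:=\tau(2^ne_1)$, and let $\mathcal W$ be the Wasserstein distance of order two. By \eqref{eq-radius} and \eqref{eq-lip},
\begin{equation}\label{eq-moment}
\|\tau(x)-\tau(y)\|_4\le Cd(x,y).
\end{equation}

\begin{lemma}\label{lem-block}
Let $N/10\le n\le N$ and $(m+1)2^n\le2^N$. One can construct a copy $\tilde\tau_n$ of $\tau_n$, independent of the past at stage $m2^{n-k}$, such that
\[
\big\|\tau((m+1)2^ne_1)-\tau(m2^ne_1)-\tilde\tau_n\big\|_2\le C2^{N/50}.
\]
\end{lemma}

\begin{proof}
From stage $m2^{n-k}$ on, run the process alongside a fresh copy started from $o$. Every $2^{j_0}$ stages, if both histories are ready, apply \eqref{eq-attempt} with $h=0$. As long as the histories are typical, each attempt produces a match with conditional probability at least $c_0/5$. So one of the first $N^2$ attempts succeeds, except with negligible probability.

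Up to that point each process has used time at most $CN^22^k\le2^{N/50}$. From then on Lemma \ref{lem-persist} makes all their increments equal. The negligible exceptional event is controlled by \eqref{eq-moment}.
\end{proof}

With $n=N-1$, the lemma says that $\tau_N$ is within $\mathcal W$-distance $C2^{N/50}$ of the sum of two independent copies of $\tau_{N-1}$. Taking means, and identifying the limit of $2^{-N}\E\tau_N$ by Theorem \ref{thm-shape} and \eqref{eq-moment}, we get
\[
\E\tau_N=c_*2^N+O(2^{N/50}).
\]
Let $Z_N:=2^{-N/2}(\tau_N-\E\tau_N)$. Let $\Phi$ map the law of $Z$ to that of $(Z+Z')/\sqrt2$, where $Z'$ is an independent copy. On centred laws $\Phi$ does not increase $\mathcal W$, as in Tanaka's proof of the central limit theorem \cite{Tan73}. Summing the errors,
\[
\mathcal W(Z_{N+j},\Phi^jZ_N)\le C2^{-0.48N}\qquad\text{for all }j.
\]
As $j\to\infty$, the law $\Phi^jZ_N$ converges in $\mathcal W$ to $\mathcal N(0,\Var Z_N)$. It follows that there is $\sigma_*\ge0$ with
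\begin{equation}\label{eq-gauss}
\big|\sqrt{\Var Z_N}-\sigma_*\big|\le C2^{-0.48N},\qquad\mathcal W\big(Z_N,\mathcal N(0,\sigma_*^2)\big)\to0.
\end{equation}

\begin{lemma}\label{lem-var}
We have $\sigma_*>0$.
\end{lemma}

\begin{proof}
Let $M_i$ be the conditional expectation of $\tau_N$ given the history at stage $i$, and let $i<2^{N-k}$ be a positive multiple of $2^{j_0}$. Take two processes with the same history up to stage $i$. With probability at least $1/2$ this history is ready. In that case apply \eqref{eq-attempt} with $h=1$. Let $S$ be the event that this succeeds, and on $S$ continue by Lemma \ref{lem-persist}.

Then $\P(S)\ge c_0/4$, and on $S$ we have $\tau'_N=\tau_N+1$ except with negligible probability. The event $S$ is decided at stage $i+1$, after which each process follows its own conditional law. So, using \eqref{eq-moment},
\[
\E[(M'_{i+1}-M_{i+1})\mathbf 1_S]=\E[(\tau'_N-\tau_N)\mathbf 1_S]\ge c_0/5.
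\]
Since $M'_i=M_i$, this gives $\E|M_{i+1}-M_i|\ge c_0/10$. Summing the squared martingale increments over $i$ yields $\Var\tau_N\ge c2^{N-k}\ge c2^{0.99N}$. If $\sigma_*$ were zero, \eqref{eq-gauss} would give $\Var\tau_N\le C2^{0.04N}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
Let $2^{N-1}\le m<2^N$, and let $n_1>n_2>\dots$ be the exponents in the binary expansion of $m$ that are at least $N/10$. Apply Lemma \ref{lem-block} to consecutive segments of lengths $2^{n_1},2^{n_2},\dots$, and \eqref{eq-moment} to the remainder. This gives independent variables $\tilde\tau_{n_l}$ with
\[
\Big\|\tau(me_1)-\sum_l\tilde\tau_{n_l}\Big\|_2\le C2^{N/10}.
\]
By \eqref{eq-gauss} and the estimate for the mean, $\tilde\tau_{n_l}-c_*2^{n_l}$ is within $\mathcal W$-distance $o(2^{n_l/2})$ of $\mathcal N(0,\sigma_*^22^{n_l})$. Hence $(\tau(me_1)-c_*m)/\sqrt m$ converges to $\mathcal N(0,\sigma_*^2)$ in $\mathcal W$. Together with Lemma \ref{lem-var} this proves the theorem.
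\end{proof}

\section{Further work}\label{sec-further}

\paragraph{Recovery.} The versions with recovery of the questions in \cite{DGG} are not settled here. Recovered particles are not conditionally Poisson, and they can carry a discrepancy through the region behind the front. Both Lemma \ref{lem-step} and Proposition \ref{prop-couple} would need a replacement.

\paragraph{Carpets and lattices.} Theorem \ref{thm-linear} gives linear growth on carpets, but our proof of the shape theorem uses that a tile is entered through a single vertex. On carpets and on $\Z^d$, the past can also reach the tip of the infection by travelling along the front.

\paragraph{Conductances.} If the edges of $\triangle_0$ carry different conductances, as in \cite{DGG}, each direction should have its own speed. A detour may then be as fast as a side, so the use of \eqref{eq-detour} in Proposition \ref{prop-unique} has no direct analogue.

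\begin{thebibliography}{CQR09}
\bibitem[Bar17]{Bar17} M.~T. Barlow. \emph{Random Walks and Heat Kernels on Graphs}. Cambridge University Press, 2017.
\bibitem[BB99]{BB99} M.~T. Barlow and R.~F. Bass. Random walks on graphical Sierpinski carpets. In \emph{Random Walks and Discrete Potential Theory}, Cambridge University Press, 1999.
\bibitem[BR16]{BR16} J. B\'erard and A. Ram\'irez. Fluctuations of the front in a one-dimensional model for the spread of an infection. \emph{Ann. Probab.} 44 (2016), 2770--2816.
\bibitem[CHST]{CHST} J.~P. Chen, W. Huss, E. Sava-Huss and A. Teplyaev. Internal DLA on Sierpinski gasket graphs. arXiv:1702.04017.
\bibitem[CQR09]{CQR09} F. Comets, J. Quastel and A. Ram\'irez. Fluctuations of the front in a one dimensional model of $X+Y\to2X$. \emph{Trans. Amer. Math. Soc.} 361 (2009).
\bibitem[DS23]{DS23} D. Dauvergne and A. Sly. Spread of infections in a heterogeneous moving population. \emph{Probab. Theory Related Fields} 187 (2023). arXiv:2105.11947.
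\bibitem[DGG]{DGG} A. Drewitz, G. Gallo and P. Gracar. Lipschitz cutset for fractal graphs and applications to the spread of infections. arXiv:2311.03045.
\bibitem[GS19]{GS19} P. Gracar and A. Stauffer. Random walks in random conductances: decoupling and spread of infection. \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem[HK04]{HK04} B.~M. Hambly and T. Kumagai. Heat kernel estimates for symmetric random walks on a class of fractal graphs and stability under rough isometries. \emph{Proc. Sympos. Pure Math.} 72, Part 2 (2004).
\bibitem[Jon96]{Jon96} O.~D. Jones. Transition probabilities for the simple random walk on the Sierpinski graph. \emph{Stochastic Process. Appl.} 61 (1996).
\bibitem[KS05]{KS05} H. Kesten and V. Sidoravicius. The spread of a rumor or infection in a moving population. \emph{Ann. Probab.} 33 (2005), 2402--2462.
\bibitem[KS08]{KS08} H. Kesten and V. Sidoravicius. A shape theorem for the spread of an infection. \emph{Ann. of Math.} 167 (2008), 701--766.
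\bibitem[Sly]{Sly} A. Sly. On one-dimensional multi-particle diffusion limited aggregation. arXiv:1609.08107.
\bibitem[Tan73]{Tan73} H. Tanaka. An inequality for a functional of probability distributions and its application to Kac's one-dimensional model of a Maxwellian gas. \emph{Z. Wahrsch. Verw. Gebiete} 27 (1973).
\bibitem[Zuy99]{Zuy99} S. Zuyev. Stopping sets: Gamma-type results and hitting properties. \emph{Adv. in Appl. Probab.} 31 (1999).
\end{thebibliography}

\end{document}
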